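\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{quesA}{Question A}
\newtheorem*{quesB}{Question B}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\eb}[1]{E\langle #1\rangle}
\newcommand{\vect}{\textup{vect}\mbox{-}\X}
\newcommand{\svect}{\underline{\textup{vect}}\mbox{-}\X}
\newcommand{\sHom}{\underline{\textup{Hom}}}
\newcommand{\sEnd}{\underline{\textup{End}}}
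\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Short proofs of two theorems on extension bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Ruan counted the Picard orbits of extension bundles on a weighted
projective line with three weights, and constructed two tilting objects from
Auslander bundles for weight type $(2,a,b)$. We give short proofs of both
theorems. They rest on one computation: the module of sections of an extension
bundle has four generators.
\end{abstract}

\maketitle

\section{Introduction}

The theory of weighted projective lines goes back to Geigle and Lenzing
\cite{GL}. Vector bundles on such a line $\X$ correspond to graded
Cohen--Macaulay modules over its coordinate ring, so they form a Frobenius
category $\vect$. Factoring out the line bundles gives the stable category
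$\svect$, which is triangulated \cite{H}. Kussin, Lenzing and Meltzer related
this category to invariant subspaces of nilpotent operators \cite{KLM2}, and in
\cite{KLM} they analysed it for all weight triples by means of bundles of rank
two.

Let $\X$ have weight type $(p_1,p_2,p_3)$, with all $p_i\geq2$, over an
algebraically closed field $\kk$. Its Picard group is the abelian group $\LL$
with generators $\vx_1,\vx_2,\vx_3$ and relations
$p_1\vx_1=p_2\vx_2=p_3\vx_3=:\vc$. Put
\[
\vw=\vc-\sum_{i=1}^3\vx_i,\qquad \bar{x}_i=\vw+\vx_i,\qquad
\LL'=\Big\{\sum_{i=1}^3l_i\vx_i\;\Big|\;0\leq l_i\leq p_i-2\Big\}.
\]
For $\vx\in\LL'$ the space $\Ext^1(\OO(\vx),\OO(\vw))$ has dimension one, so a
non-split sequence
\begin{equation}\label{ext}
0\to\OO(\vw)\xrightarrow{\ \iota\ }\eb{\vx}\to\OO(\vx)\to0
\end{equation}
determines a bundle $\eb{\vx}$ up to isomorphism. The twists $\eb{\vx}(\vz)$,
$\vz\in\LL$, are the \emph{extension bundles}, and those with $\vx=0$ are the
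\emph{Auslander bundles}. Twisting defines an action of $\Pic(\X)=\LL$ on the
set $\mathcal{V}_2$ of isomorphism classes of extension bundles. Two questions
left open in \cite{KLM} were settled by Dong and Ruan \cite{DR}.

\begin{quesA}[{\cite[Remark 9.4]{KLM}}]
How many orbits does $\Pic(\X)$ have on $\mathcal{V}_2$?
\end{quesA}

\begin{thmA}[\cite{DR}; Theorem \ref{count} below]
If exactly $m$ of the three weights are even, then
\[
4\,|\mathcal{V}_2/\Pic(\X)|=\prod_{i=1}^3(p_i-1)+
\begin{cases}
0&\text{if }m\leq1,\\
p_j-1&\text{if }m=2\text{ and }p_j\text{ is odd},\\
\sum_{i=1}^3(p_i-1)&\text{if }m=3.
\end{cases}
\]
\end{thmA}

The substance of this theorem is a criterion for two extension bundles to be
isomorphic. The proof in \cite{DR} uses that extension bundles are exceptional
and that exceptional sheaves are determined by their classes in $K_0(\X)$. It
then expands these classes in a basis and solves the resulting congruences case
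by case. We need none of these steps. The ways of writing a bundle as a twist of
some $\eb{\vx}$ correspond to the four generators of its module of sections, and
the criterion is read off from their degrees. The final count, by a Klein
four-group, is that of \cite{DR}.

\begin{quesB}[{\cite[Remark 6.10]{KLM}}]
Is some direct sum of Auslander bundles tilting in $\svect$ whenever the weight
type is $(2,a,b)$?
\end{quesB}

\begin{thmB}[\cite{DR}; Theorem \ref{tilting} below]
For weight type $(2,a,b)$ with $a,b\geq2$ and any Auslander bundle $E$, both
\[
T_1=\bigoplus_{i=0}^{b-2}\bigoplus_{j=0}^{a-2}E(i\bar{x}_2+j\bar{x}_3)
\qquad\text{and}\qquad
T_2=\bigoplus_{i=0}^{b-2}\bigoplus_{j=0}^{a-2}E(i\bar{x}_1+j\bar{x}_3)
\]
are tilting objects of $\svect$.
\end{thmB}

Here the main point is generation. In \cite{DR}, several recursions along
triangles of extension bundles reduce $T_2$ to $T_1$, and $T_1$ to the tilting
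cuboid theorem \cite[Theorem 6.1]{KLM}. Other routes to $T_1$ are known. Up to a
twist and suspensions, its summands form the exceptional collection of Futaki
and Ueda \cite[Section 4]{FU}, who build on \cite{KU}. They work in the
singularity category, using a free resolution of the residue field, a
semiorthogonal decomposition and a quoted generation theorem. Weng \cite{W}
obtains a generalization of $T_1$ from ladders of recollements. For four
variables, analogues of Theorem A and of $T_1$ are given in \cite{CRW}.

We keep one idea from \cite[Lemma 4.2]{FU}, namely to use the composition series
of the perfect modules $\kk[x_i]/(x_i^{p_i})$. Beyond that, generation takes only
an induction on the rank, and the vanishing of extensions comes from the same
four generators as Theorem A. No derived category and no previously known
tilting object is involved. A single argument covers $2^{b-2}$ staircase shapes,
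with $T_1$ and $T_2$ as the two extremes. We assume only the basic facts
(F1)--(F4) below. The statements about extension bundles that we share with
\cite{KLM} and \cite{DR} are credited where they occur and are proved here.

Section \ref{sec2} finds the four generators and deduces Theorem A. Section
\ref{sec3} proves Theorem B and determines the endomorphism algebras.

\section{Counting the orbits of extension bundles}\label{sec2}

Let $S=\kk[x_1,x_2,x_3]/(x_1^{p_1}+x_2^{p_2}+x_3^{p_3})$, graded by
$\deg x_i=\vx_i$, and let $\mm=(x_1,x_2,x_3)$. We use the following standard
facts; see \cite{GL}, or the summary in \cite[Sections 2 and 3]{KLM}.

\begin{itemize}
\item[(F1)] The line bundles are the $\OO(\vy)$ with $\vy\in\LL$, and
$\Hom(\OO(\vy),\OO(\vz))=S_{\vz-\vy}$. Each $\vy$ has a unique normal form
$\sum n_i\vx_i+n\vc$ with $0\leq n_i<p_i$. The space $S_{\vy}$ is zero if $n<0$,
and has basis $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ if $n=0$.
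\item[(F2)] There is a functorial isomorphism
$\Ext^1(X,Y)\cong D\Hom(Y,X(\vw))$, where $D$ is the $\kk$-dual. In particular,
\eqref{ext} is almost split for $\vx=0$.
\item[(F3)] A non-zero map from a line bundle to a vector bundle $X$ factors
through a line bundle $L\subseteq X$ such that $X/L$ is a vector bundle. The
determinant is additive on short exact sequences, and $\det\OO(\vy)=\vy$.
\item[(F4)] The functor $X\mapsto\Gamma X=\bigoplus_{\vy}\Hom(\OO(-\vy),X)$
commutes with twists and is an equivalence from $\vect$ to the category of
$\LL$-graded maximal Cohen--Macaulay $S$-modules. It takes line bundles to free
modules of rank one. Short exact sequences of such Cohen--Macaulay modules give
the triangles of $\svect$, and $[-1]$ corresponds to taking the syzygy.
\end{itemize}

\subsection{The four generators}

Call a map $s:\OO(\vy)\to X$ to a vector bundle \emph{primitive} if
$s\notin\mm\Gamma X$. Let $\tp(X)$ be the set of those $\vy\in\LL$ for which such
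a map exists. Clearly $\tp(X(\vz))=\tp(X)+\vz$.

\begin{lem}\label{coker}
If $X$ has rank two and $s:\OO(\vy)\to X$ is primitive, then $s$ is a
monomorphism with cokernel $\OO(\det X-\vy)$.
\end{lem}

\begin{proof}
Factor $s$ through $L\subseteq X$ as in (F3). The map $\OO(\vy)\to L$ is a
homogeneous element of $S$ outside $\mm$, hence an isomorphism. So the cokernel
is the line bundle $X/L$, whose determinant is $\det X-\vy$.
\end{proof}

For $\vx=\sum l_i\vx_i\in\LL'$ we put
\begin{equation}\label{zj}
\vz_0=0,\qquad \vz_j=\sum_{i\neq j}(l_i+1)\vx_i-\vc\quad(j=1,2,3),
\end{equation}
so that $\vw+\vz_j=\vx-(l_j+1)\vx_j$ for $j\neq0$. Part (2) of the next lemma
recovers the projective cover found in \cite[Theorem 4.6]{KLM}. The ideal in
part (1) also underlies the definition of $2$-extension bundles in \cite{CRW}.

\begin{lem}\label{four}
Let $\vx=\sum l_i\vx_i\in\LL'$ and
$I=(x_1^{l_1+1},x_2^{l_2+1},x_3^{l_3+1})\subseteq S$.
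\begin{itemize}
\item[(1)] Applying $\Gamma$ to \eqref{ext} gives an exact sequence
\[0\to S(\vw)\to\Gamma\eb{\vx}\to I(\vx)\to0.\]
\item[(2)] The set $\tp(\eb{\vx})$ consists of the four distinct elements
$\vw+\vz_j$, $0\leq j\leq3$, and each space $\Hom(\OO(\vw+\vz_j),\eb{\vx})$ is
spanned by one primitive map. In particular, $\eb{\vx}$ is indecomposable.
\end{itemize}
\end{lem}

\begin{proof}
(1) By (F2), the class of \eqref{ext} is a non-zero linear form on the line
$S_{\vx}=\kk\mu$, where $\mu=x_1^{l_1}x_2^{l_2}x_3^{l_3}$. An element
$g\in S_{\vy}$, viewed as a map $\OO(\vx-\vy)\to\OO(\vx)$, lifts to $\eb{\vx}$
exactly when it pulls this class back to zero in $DS_{\vx-\vy}$, that is, when
$gS_{\vx-\vy}=0$. For $g=x_j^{l_j+1}$ this holds because $S_{\vx-\vy}=0$. On the
other hand, a homogeneous $g\notin I$ involves a monomial dividing $\mu$. By (F1)
it is a scalar multiple of that monomial, so $\mu\in gS_{\vx-\vy}$ and $g$ does
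not lift. Hence the image of $\Gamma\eb{\vx}$ in $S(\vx)$ is $I(\vx)$.

(2) By (1), the module $\Gamma\eb{\vx}$ is generated by $s_0=\iota$ and by lifts
$s_j:\OO(\vw+\vz_j)\to\eb{\vx}$ of $x_j^{l_j+1}$, $j=1,2,3$. By \eqref{zj}, every
difference $\vz_i-\vz_j$ with $i\neq j$ has a normal form
$r\vx_u+r'\vx_v-\vc$. So it is non-zero, and $S$ vanishes in this degree.
Therefore the homogeneous component of $\Gamma\eb{\vx}$ containing $s_j$ is
$\kk s_j$, and it meets $\mm\Gamma\eb{\vx}$ trivially. This proves the first
assertion. The last follows because the top of a sum of two line bundles has at
most two elements.
\end{proof}

\subsection{The isomorphism criterion}

Let $\sigma_0$ be the identity of $\LL'$. For $j=1,2,3$, let $\sigma_j$ be the
involution of $\LL'$ that keeps $l_j$ and replaces $l_i$ by $p_i-2-l_i$ for both
$i\neq j$. Then \eqref{zj} gives $\sigma_j\vx=\vx-2\vz_j$ for $0\leq j\leq3$. The
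following statement is \cite[Proposition 2.3]{DR}.

\begin{prop}\label{iso}
Let $\vx,\vy\in\LL'$ and $\vz\in\LL$. Then $\eb{\vx}\cong\eb{\vy}(\vz)$ if and
only if $(\vy,\vz)=(\sigma_j\vx,\vz_j)$ for some $0\leq j\leq3$.
\end{prop}

\begin{proof}
Suppose that $\eb{\vx}\cong\eb{\vy}(\vz)$. The top of the right-hand side
contains $\vw+\vz$, so $\vz=\vz_j$ for some $j$ by Lemma \ref{four}. Comparing
determinants gives $\vy=\vx-2\vz_j=\sigma_j\vx$.

Conversely, apply Lemma \ref{coker} to a primitive map
$\OO(\vw+\vz_j)\to\eb{\vx}$ and twist by $-\vz_j$. We get an exact sequence
\[0\to\OO(\vw)\to\eb{\vx}(-\vz_j)\to\OO(\sigma_j\vx)\to0.\]
Its middle term is indecomposable, so it does not split. Thus
$\eb{\vx}(-\vz_j)\cong\eb{\sigma_j\vx}$.
\end{proof}

\subsection{The number of orbits}

\begin{thm}\label{count}
Let $J$ be the set of those $j\in\{1,2,3\}$ for which both weights $p_i$,
$i\neq j$, are even. Then
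\[
|\mathcal{V}_2/\Pic(\X)|
=\frac14\Big(\prod_{i=1}^3(p_i-1)+\sum_{j\in J}(p_j-1)\Big).
\]
\end{thm}

\begin{proof}
The maps $\sigma_0,\dots,\sigma_3$ define an action of the Klein four-group on
$\LL'$, not necessarily faithful. By Proposition \ref{iso}, the map
$\vx\mapsto\eb{\vx}$ induces a bijection from its orbits to
$\mathcal{V}_2/\Pic(\X)$. The identity has $\prod(p_i-1)$ fixed points. For
$j\neq0$, the fixed points of $\sigma_j$ are given by $2l_i=p_i-2$ for both
$i\neq j$. There are $p_j-1$ of them if $j\in J$, and none otherwise. Now apply
Burnside's lemma.
\end{proof}

The set $J$ is empty for $m\leq1$, consists of the index of the odd weight for
$m=2$, and is $\{1,2,3\}$ for $m=3$. This proves Theorem A.

\section{Tilting objects built from Auslander bundles}\label{sec3}

As in \cite{DR}, a basic object $T$ of $\svect$ is called \emph{tilting} if
$\sHom(T,T[n])=0$ for all $n\neq0$ and $\langle T\rangle=\svect$. Here
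$\langle T\rangle$ is the smallest triangulated subcategory containing the
summands of $T$; subcategories are full and closed under isomorphism. Twists are
triangle autoequivalences, so we may take $E=\eb{0}$ throughout. Lemma
\ref{four} gives
\begin{equation}\label{topE}
\tp(E)=\{\vw,-\vx_1,-\vx_2,-\vx_3\}.
\end{equation}
The weights are arbitrary in the first two subsections.

\subsection{Stable morphisms from an Auslander bundle}

The link between Auslander bundles and projective covers comes from
\cite[Section 4]{KLM}, and part (2) below is \cite[Corollary 4.14]{KLM}.

\begin{lem}\label{hom}
\begin{itemize}
\item[(1)] A map of vector bundles $g:E\to X$ is non-zero in $\svect$ if and
only if $g\iota$ is primitive.
\item[(2)] The space $\sHom(E,E(\vy))$ is one-dimensional for
$\vy\in\{0,\bar{x}_1,\bar{x}_2,\bar{x}_3\}$ and zero for all other $\vy$.
\end{itemize}
\end{lem}

\begin{proof}
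By (F2), every map out of $\OO(\vw)$ that is not a split monomorphism extends
along $\iota$.

(1) If $g\iota$ is not primitive, then $g\iota=\sum h_ix_i$ with
$h_i:\OO(\vw+\vx_i)\to X$. Write $x_i=e_i\iota$. Then $g-\sum h_ie_i$ factors
through the cokernel $\OO$ of $\iota$, so $g$ is zero in $\svect$. Conversely,
let $g$ be a sum of maps $he$, where $e:E\to L$ and $L$ is a line bundle. Each
$e\iota$ lies in $\mm$, since \eqref{ext} does not split. Hence
$g\iota\in\mm\Gamma X$.

(2) Let $X=E(\vy)$. By (1), the assignment $g\mapsto g\iota$ embeds $\sHom(E,X)$
into $(\Gamma X/\mm\Gamma X)_{-\vw}$. It is onto, because $X$ is indecomposable
of rank two. By Lemma \ref{four}, the target is one-dimensional if
$\vw-\vy\in\tp(E)$ and zero otherwise. Now use \eqref{topE}.
\end{proof}

\subsection{A criterion for generation}

In terms of singularity categories, part (1) of the next lemma is known; see
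\cite[Section 4]{KU}. The argument for (2) is taken from \cite[Lemma 4.2]{FU}. It
also yields (3), which is a special case of \cite[Proposition 6.8]{KLM}.

\begin{lem}\label{gen}
Let $\mathcal{T}$ be a triangulated subcategory of $\svect$.
\begin{itemize}
\item[(1)] If $\mathcal{T}$ contains every twist of $E$, then
$\mathcal{T}=\svect$.
\item[(2)] Fix $\vy\in\LL$ and $i\in\{1,2,3\}$. If $E(\vy-r\vx_i)\in\mathcal{T}$
for all but at most one $r\in\{0,\dots,p_i-1\}$, then this holds for all such
$r$.
\item[(3)] If $p_1=2$, then $E(\vy)[1]\cong E(\vy+\vx_1)$ for all $\vy\in\LL$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be a finitely generated graded $S$-module. As $S$ is Cohen--Macaulay of
dimension two, a second syzygy of $M$ has the form $\Gamma Z$ for a vector bundle
$Z$. Put $\rho M=Z[2]$. (This is the Cohen--Macaulay approximation of \cite{B};
we need it on objects only.) By Schanuel's lemma, $\rho M$ is well defined up to
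isomorphism in $\svect$. By (F4), $\rho$ commutes with twists, vanishes on
modules of projective dimension at most two, and satisfies $\rho\Gamma X\cong X$.
By the horseshoe lemma, a short exact sequence $0\to M'\to M\to M''\to0$ gives a
triangle $\rho M'\to\rho M\to\rho M''\to\rho M'[1]$. Lemma \ref{four}(1) for
$\vx=0$ now shows that $E\cong\rho\mm$, and $0\to\mm\to S\to\kk\to0$ gives
\begin{equation}\label{rhok}
\rho(\kk(\vy))\cong E(\vy)[1]\qquad\text{for all }\vy\in\LL.
\end{equation}

(1) By \eqref{rhok}, $\mathcal{T}$ contains $\rho N$ for each module $N$ of
finite length. Let $X\neq0$ be a vector bundle. By (F3) there is a line bundle
$L\subseteq X$ such that $Y=X/L$ is a vector bundle. Define $N$ by the exact
sequence
\[0\to\Gamma X/\Gamma L\to\Gamma Y\to N\to0.\]
Then $N_{\vy}$ embeds into $\Ext^1(\OO(-\vy),L)\cong D\Hom(L,\OO(\vw-\vy))$. So
for each $\vy$ we have $N_{\vy+n\vc}=0$ when $n\gg0$. Since $N$ is finitely
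generated, it is killed by a power of each $x_i$ and has finite length. As
$\Gamma L$ is free, we obtain a triangle $X\to Y\to\rho N\to X[1]$. Induction on
the rank gives $X\in\mathcal{T}$.

(2) Let $\{i,u,v\}=\{1,2,3\}$. The ring $S$ is free over $\kk[x_u,x_v]$, so
\[M=S/(x_u,x_v)=\kk[x_i]/(x_i^{p_i})\]
has projective dimension at most two, and $\rho(M(\vy))=0$. The composition
factors of $M(\vy)$ are the $\kk(\vy-r\vx_i)$ with $0\leq r<p_i$. Let $M_2/M_1$
be the factor belonging to the exceptional value of $r$. By \eqref{rhok},
$\mathcal{T}$ contains $\rho M_1$ and $\rho(M(\vy)/M_2)$. Hence it contains
$\rho M_2$, and then $\rho(M_2/M_1)\cong E(\vy-r\vx_i)[1]$.

(3) For $i=1$ and $p_1=2$ the composition series is
$0\to\kk(-\vx_1)\to M\to\kk\to0$. Thus $E\cong E(-\vx_1)[1]$ by \eqref{rhok}, and
we twist by $\vy+\vx_1$.
\end{proof}

\subsection{Tilting objects for weight type $(2,a,b)$}

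Now let $(p_1,p_2,p_3)=(2,a,b)$ with $a,b\geq2$. Then
\[
\bar{x}_2=\vx_1-\vx_3,\qquad \bar{x}_3=\vx_1-\vx_2,\qquad
\bar{x}_1=\bar{x}_2+\bar{x}_3,
\]
and $(i,j)\mapsto i\bar{x}_2+j\bar{x}_3$ induces an isomorphism
\begin{equation}\label{board}
\Z/b\times\Z/a\;\cong\;\LL/\Z\vx_1.
\end{equation}
Write $E_{i,j}=E(i\bar{x}_2+j\bar{x}_3)$. A \emph{staircase} is a set
\[
P=\{(i,j)\in\Z^2\mid 0\leq i\leq b-2,\ \lambda_i\leq j\leq\lambda_i+a-2\},
\]
where $\lambda_0=0$ and $\lambda_{i+1}-\lambda_i\in\{0,1\}$ for $0\leq i<b-2$.
Put $T_P=\bigoplus_{u\in P}E_u$. The choice $\lambda_i=0$ gives $T_1$ and the
choice $\lambda_i=i$ gives $T_2$. So Theorem B is contained in the following
result.

\begin{thm}\label{tilting}
For every staircase $P$, the object $T_P$ is tilting in $\svect$. For $u,v\in P$
and $n\in\Z$ we have
\begin{equation}\label{homs}
\sHom(E_u,E_v[n])\cong
\begin{cases}
\kk&\text{if }n=0\text{ and }v-u\in\{0,1\}^2,\\
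0&\text{otherwise}.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
Let $u=(i,j)$ and $v=(i',j')$. By Lemmas \ref{hom}(2) and \ref{gen}(3), the space
in \eqref{homs} is one-dimensional if
\[(i'-i-\varepsilon)\bar{x}_2+(j'-j-\varepsilon')\bar{x}_3+n\vx_1=0\]
for some $\varepsilon,\varepsilon'\in\{0,1\}$, and zero otherwise. Suppose that
this equation holds. By \eqref{board}, $b$ divides $i'-i-\varepsilon$ and $a$
divides $j'-j-\varepsilon'$. Since $|i'-i-\varepsilon|<b$, we get
$i'=i+\varepsilon$. Then $\lambda_{i'}-\lambda_i\in\{0,1\}$, so
$|j'-j-\varepsilon'|<a$ and $j'=j+\varepsilon'$. Finally $n\vx_1=0$ forces $n=0$.
This proves \eqref{homs}, which also shows that the $E_u$, $u\in P$, are
indecomposable and pairwise non-isomorphic in $\svect$.

By Lemma \ref{gen}(3), whether $E(\vy)$ lies in $\langle T_P\rangle$ depends only
on the class of $\vy$ modulo $\vx_1$. Use \eqref{board} to arrange these classes
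in a table with $b$ rows and $a$ columns, and mark those for which
$E(\vy)\in\langle T_P\rangle$. Lemma \ref{gen}(2), for $\vx_2$ and $\vx_3$
respectively, says that a row or a column with at most one unmarked entry is
fully marked. The summands of $T_P$ mark $a-1$ entries in each of the rows
$0,\dots,b-2$, so these rows are fully marked. Every column then has at least
$b-1$ marked entries, so the whole table is marked. Lemma \ref{gen}(1) gives
$\langle T_P\rangle=\svect$.
\end{proof}

\subsection{The endomorphism algebras}

Grade $\Lambda=\kk[x,y]/(x^2,y^2)$ by $\deg x=(1,0)$ and $\deg y=(0,1)$. Let
$\Lambda(P)$ be the algebra of $P\times P$ matrices whose $(u,v)$ entry lies in
$\Lambda_{v-u}$. Equivalently, take the grid quiver on $\Z^2$ with the relations
$xy-yx$, $x^2$, $y^2$, and keep the classes of paths that start and end in $P$.
Derived equivalences between algebras attached to finite subsets of $\Z^2$ are
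studied by T.~Ueda \cite{TU}.

\begin{prop}\label{end}
For every staircase $P$ we have $\sEnd(T_P)^{\mathrm{op}}\cong\Lambda(P)$.
\end{prop}

\begin{proof}
Choose maps $\xi:E\to E(\bar{x}_2)$ and $\eta:E\to E(\bar{x}_3)$ that are
non-zero in $\svect$, and denote their twists by the same letters. By Lemmas
\ref{hom}(1) and \ref{coker}, the cokernel of $\xi\iota$ is a line bundle. As
$\eta$ does not factor through a line bundle, the map
$\eta\xi\iota:\OO(\vw)\to E(\bar{x}_1)$ is non-zero. Since
$\vw\in\tp(E(\bar{x}_1))$, it is primitive by Lemma \ref{four}(2). So
$\eta\xi\neq0$ in $\svect$, and likewise $\xi\eta\neq0$. By Lemma \ref{hom}(2),
$\xi\eta=t\,\eta\xi$ in $\svect$ for some $t\in\kk^\times$.

At the vertex $(i,j)$, assign to $1,x,y,xy$ the maps
\[\mathrm{id},\qquad \xi,\qquad t^i\eta,\qquad t^i\xi\eta=t^{i+1}\eta\xi\]
starting at $E_{i,j}$. By \eqref{homs}, this defines isomorphisms
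$\Lambda_{v-u}\to\sHom(E_u,E_v)$ for all $u,v\in P$. They respect identities and
both products of $x$ with $y$. Any other product of two of $x,y,xy$ has degree
outside $\{0,1\}^2$, so it vanishes on both sides.
\end{proof}

For $T_1$ and $T_2$ we recover the rectangle and the parallelogram of
\cite[Theorems 4.8 and 4.9]{DR}, with paths and relations read in the whole grid.
This reading matters for $T_2$ when $a$ is small. For instance, if $a=2$ and
$b\geq3$, then no arrow $x$ or $y$ joins two vertices of the staircase
$\{(i,i)\}$, although the maps $xy$ between consecutive vertices are non-zero.

\end{document}
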